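# Degeneration under a Bakry–Émery curvature bound, with no bound on the potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study limits of closed manifolds with $|\mathrm{Ric}+\nabla^2f|\le\Lambda$, volume at least $v$ and diameter at most $D$, assuming nothing else about $f$. We prove that $|\nabla f|$ is automatically bounded, that the curvature is bounded in $L^2$, and that the singular set of a limit is closed and has finite $(n-4)$-dimensional measure. For Ricci solitons, including Einstein manifolds, we also prove an a priori $L^1$ bound on $\nabla^2\mathrm{Rm}$. All results have pointed versions for complete manifolds.

## 1. Introduction

Manifolds are smooth, connected, complete and of dimension $n\ge4$. Write $\mathrm{Ric}_f=\mathrm{Ric}+\nabla^2f$. The harmonic radius $r_h(x)$ is the supremum of those $r\le1$ for which there is a harmonic chart $B_r(0)\subset\mathbb R^n\to M$, centred at $x$, with $|g-\delta|+r|\partial g|\le10^{-3}$. It is positive and 2-Lipschitz. A point of a limit space is *regular* if all its tangent cones are $\mathbb R^n$, and *singular* otherwise.

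Z. Zhang [Z] proved that closed shrinking solitons with volume $\ge v$ and diameter $\le D$ subconverge to a space which is a smooth shrinking soliton off a closed set of codimension at least 2. He presented this as a partial answer to the question of what limits of manifolds with bounded $\mathrm{Ric}_f$ look like.

### Previous results

The best results known to me are these.

- **Shrinkers.** Li–Li–Wang [LLW] treat complete shrinkers, pointed at a minimum $p$ of $f$, with $\mathrm{Vol}\,B_1(p)\ge v$. They obtain Minkowski codimension 4 and local $L^q$ curvature bounds for $q<2$.
- **Bounded Ricci curvature.** Building on Cheeger–Naber [CN], Jiang–Naber [JN] prove an $L^2$ curvature bound, the local estimate $\mathrm{Vol}\{r_h\le s\}\le Cs^4$, and rectifiability of the singular set. These results transfer to shrinkers by Zhang's conformal change. For Einstein metrics they also bound $\nabla\mathrm{Rm}$ in $L^{4/3}$. Huang–Zhang [HZ] recently extended the $L^2$ estimate to integral Ricci bounds.
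- **Bounded $\mathrm{Ric}_f$.** Wang–Zhu [WZ] and Q. Zhang–M. Zhu [ZZ1] *assume* a uniform bound on $|\nabla f|$. Under this assumption, [ZZ1] proves Hausdorff codimension 4 and $C^\alpha\cap W^{1,q}$ regularity on the regular set. In [ZZ2] mild singularities of $\nabla f$ are allowed, and the conclusion is codimension 2.

### New results

**Theorem 1.** If $|\mathrm{Ric}_f|\le\Lambda$ and $b=f(p)-\inf_{B_1(p)}f$, then
$$|\nabla f|(x)\le C(n,\Lambda)\,\big(1+b+d(p,x)\big)\qquad\text{for all }x\in M.$$
In particular, $|\nabla f|\le C(n,\Lambda)(1+\operatorname{diam}M)$ if $M$ is closed.

No volume bound is needed here. The next two theorems assume
$$|\mathrm{Ric}_f|\le\Lambda,\qquad \mathrm{Vol}\,B_1(p)\ge v,\qquad f(p)-\inf_{B_1(p)}f\le b.\tag{1.1}$$

On a closed manifold the last condition costs nothing: take $p$ at a minimum of $f$. By Theorem 1 and volume comparison, **(1.1) therefore holds with uniform constants for all closed manifolds with $|\mathrm{Ric}_f|\le\Lambda$, volume $\ge v$ and diameter $\le D$.** It also holds for the shrinkers of [LLW].

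**Theorem 2.** Assume (1.1). For every $R$ there is $C=C(n,\Lambda,v,b,R)$ such that:

(a) $\mathrm{Vol}\big(B_R(p)\cap\{r_h\le s\}\big)\le Cs^4$ for all $s>0$.

(b) $\displaystyle\int_{B_R(p)}\big(|\mathrm{Rm}|^2+r_h^{-2}|\mathrm{Rm}|\big)\le C$.

(c) If $\mathrm{Ric}_f=\lambda g$ for a constant $\lambda$, then $\displaystyle\int_{B_R(p)}|\nabla^2\mathrm{Rm}|\le C$.

**Theorem 3.** Let $(M_i,g_i,f_i,p_i)$ satisfy (1.1), with $f_i(p_i)=0$. A subsequence converges in the pointed Gromov–Hausdorff sense to a length space $(Y,d,p)$, and $f_i$ converges to a locally Lipschitz function $f$. Moreover:

(a) The singular set $\mathcal S$ is closed. For $s\le1$, the set $\mathcal S\cap B_R(p)$ is covered by $Cs^{4-n}$ balls of radius $s$. Hence $\mathcal H^{n-4}(\mathcal S\cap B_R(p))\le C$.

(b) The regular set is a connected manifold with a metric $g$ whose length distance is $d$. On it, $g,f\in W^{2,q}_{loc}$ for all $q<\infty$, the convergence is $C^{1,\alpha}$, and $|\mathrm{Ric}_f|\le\Lambda$ almost everywhere.

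(c) If $\mathrm{Ric}_{f_i}-\lambda g_i\to0$ in $L^1(B_R(p_i))$ for every $R$, then the regular set is a smooth soliton. If $\mathrm{Ric}_{f_i}=\lambda g_i$, the convergence there is smooth.

Thus the soliton equation in [Z, LLW] is replaced by an inequality. Compared with [ZZ1], the gradient hypothesis is removed, one derivative is gained, and the dimension bound becomes a measure bound.

To my knowledge, the bound on $\int r_h^{-2}|\mathrm{Rm}|$ and Theorem 2(c) are new even for closed shrinkers and for Einstein manifolds. For these spaces $|\mathrm{Rm}|\le Cr_h^{-2}$, so the first of these bounds strengthens the $L^2$ estimate of [JN]. The second is the analogue of the Naber–Valtorta estimate for Yang–Mills connections [NV].

Linear and quadratic functions on $\mathbb R^n$ show that the growth in Theorem 1 is sharp. Degenerating Kummer surfaces times a flat torus show that the exponent 4 in Theorem 2(a), and the spaces $L^2$ and $L^1$ in Theorem 2(b),(c), are sharp. I do not address rectifiability of $\mathcal S$ in the general class.

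The proof uses the codimension 4 theorem of [ZZ1], but no result of [JN] or [HZ]. The idea of working on neck regions comes from [JN].

We write $\|h\|_{q,B}$ for the $L^q$ norm with respect to the normalized measure on $B$, and $h_B$ for the mean.

## 2. The potential

Put $E=\mathrm{Ric}_f$ and
$$dm=e^{-f}dv,\qquad \operatorname{div}_f=e^f\operatorname{div}e^{-f},\qquad L=\operatorname{div}_f\nabla,\qquad Q=-Lf=|\nabla f|^2-\Delta f.$$
Integrals in this section are taken against $m$. The contracted Bianchi identity gives
$$2\operatorname{div}_fE=d(\operatorname{tr}E-Q).\tag{2.1}$$

Suppose $|E|\le r^{-2}$ and $|\nabla f|\le r^{-1}$ on $B_{10Kr}(x)$. Then $\mathrm{Ric}_f-\frac1n df\otimes df\ge-2r^{-2}$ there. On $B_{Kr}(x)$ we therefore have the weak comparison $Ld_x^2\le C(n)(1+d_x/r)$, where $d_x=d(x,\cdot)$. We also have the doubling, segment, Poincaré and $2n$-dimensional Sobolev inequalities, with constants $C(n,K)$; see [WW, WZ, SC].

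The next lemma is a local, weighted version of the almost-Schur lemma of De Lellis–Topping [DT].

**Lemma 2.1.** Suppose $|E|\le\Lambda\le r^{-2}$ and $|\nabla f|\le r^{-1}$ on $B_{1000r}(x)$. Then for $B=B_r(x)$ and $q<\infty$,
$$\|Q-Q_B\|_{q,B}\le C(n,q)\Lambda,\qquad |Q_B|\le C(n)\big(\Lambda+r^{-1}\sup_B|\nabla f|\big).$$

*Proof.* Let $S=\operatorname{tr}E-Q$, and let $\|\cdot\|$ be the norm of $L^2(4B)$. For $\phi\in C_c^\infty(4B)$ we have $\|\nabla\phi\|^2=-\int(\phi-\phi_{4B})L\phi$. So Poincaré's inequality gives $\|\nabla\phi\|\le Cr\|L\phi\|$, and the integrated Bochner formula gives $\|\nabla^2\phi\|\le C\|L\phi\|$. By (2.1),
$$\Big|\int S\,L\phi\Big|=2\Big|\int\langle E,\nabla^2\phi\rangle\Big|\le C\|E\|\,\|L\phi\|.$$
Let $S_1$ be the orthogonal projection of $S$ onto the closure of $L(C_c^\infty(4B))$. Then $\|S_1\|\le C\|E\|$, and $h=S-S_1$ satisfies $Lh=0$ in $4B$.

Take a cutoff $\eta$ supported in $4B$, equal to 1 on $2B$, with $|\nabla\eta|\le r^{-1}$. Multiplying Bochner's formula for $h$ by $\eta^4$ and integrating gives $\|\eta^2\nabla^2h\|\le Cr^{-1}\|\eta\nabla h\|$. Hence $X=\eta^2\nabla h$ satisfies $\|\nabla X\|+\|\operatorname{div}_fX\|\le Cr^{-1}\|\eta\nabla h\|$. By (2.1) again,
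$$\|\eta\nabla h\|^2=-2\int\langle E,\nabla X\rangle+\int S_1\operatorname{div}_fX\le Cr^{-1}\|E\|\,\|\eta\nabla h\|.$$
Poincaré's inequality for $h$ now gives the first estimate for $q=2$.

The same argument applies to every ball of radius at most $10r$ centred in $10B$. The John–Nirenberg inequality for doubling measures then gives all $q$. The second estimate follows from the first and from $\int\phi Q=\int\langle\nabla\phi,\nabla f\rangle$, with $\phi$ a cutoff on $B$. ∎

We also use Stampacchia's maximum principle in the following form. Suppose $|E|\le1$ and $|\nabla f|\le2$ on $10B$, where $B$ has radius $K$. Let $w\le10$ be Lipschitz on $\bar B$, with $w\le0$ on the possibly empty boundary. If $\sigma>0$ is a constant and
$$Lw\ge\sigma-\operatorname{div}_fF-F_0\quad\text{weakly on }\{w>0\},$$
then
$$\sup_Bw\le C(n,K,\sigma)\,\mathcal F,\qquad \mathcal F=\|F\|_{4n,B}+\|F_0\|_{4n,B}.\tag{2.2}$$
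Indeed, use $\sigma\ge\sigma w/10$ and test with $(w-t)_+$. By the Sobolev inequality, the normalized measure $a(t)$ of $\{w>t\}$ satisfies $(t'-t)a(t')^{\frac12-\frac1{2n}}\le C\mathcal F a(t)^{\frac12-\frac1{4n}}$ for $t'>t>0$. The usual iteration gives (2.2).

**Proof of Theorem 1.** By scaling assume $\Lambda=1$. Let $G(r)=\max_{\bar B_r(p)}|\nabla f|$. Suppose $G(R)\ge C_*(R+b)$ for some $R\ge1$. We choose $K=K(n)$ large, then $C_*=C_*(n)$ much larger, and derive a contradiction.

Starting from $r=R$, replace $r$ by $r+1000K/G(r)$ as long as this more than doubles $G$. The total increase of $r$ is at most $2000K/G(R)\le1$. Since $G(R+1)<\infty$, the process stops at some $r\in[R,R+1]$.

Put $G=G(r)$ and $\Omega=\bar B_r(p)$, and replace $g$ by $G^2g$. Now $|E|\le G^{-2}$, $|\nabla f|\le2$ on the $1000K$-neighbourhood of $\Omega$, and $|\nabla f|(x)=1$ at some $x\in\Omega$. Let $Q_y$ be the mean of $Q$ on $B_{1/2}(y)$. For points within distance $2K$ of $\Omega$, Lemma 2.1 gives
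$$|Q_y|\le C,\qquad \|Q-Q_y\|_{8n,B_{1/2}(y)}\le CG^{-2},\qquad |Q_y-Q_{y'}|\le CG^{-2}\ \text{ if }d(y,y')\le\tfrac14.\tag{2.3}$$

*Step 1: $Q_x\ge\frac14$.* Suppose not, and let $P=Q-Q_x$. By (2.3), $\|P\|_{8n,B_K(x)}\le C(n,K)G^{-2}$. Where $|\nabla f|^2>\frac12$ we have $\Delta f\ge\frac14-P$, and so $|\nabla^2f|^2\ge\frac1n(\frac1{32}-P^2)$. Bochner's formula reads
$$\tfrac12L|\nabla f|^2=|\nabla^2f|^2-\operatorname{div}_f(P\nabla f)-PQ+E(\nabla f,\nabla f).$$
Let $w=|\nabla f|^2-\frac12-4K^{-2}d_x^2$ on $B_K(x)$. Choose $K$ so large that $L(4K^{-2}d_x^2)\le\frac1{32n}$. On $\{w>0\}$ we get
$$Lw\ge\tfrac1{32n}-2\operatorname{div}_f(P\nabla f)-C\big(P^2+|P|+G^{-2}\big).$$
By (2.2), $\frac12=w(x)\le CG^{-2}$. This is false for large $C_*$.

*Step 2: $Q_y\ge\frac18$ for all $y\in\Omega$.* Join $y$ to $x$ inside $\Omega$ by a path of length at most $2rG$. Then (2.3) gives $Q_y\ge\frac14-C(rG+1)G^{-2}\ge\frac18$.

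*Step 3: descent.* For $y\in\Omega$ and $B=B_{1/2}(y)$, put $w=\inf_Bf-f+c(\frac14-d_y^2)$, with $c=c(n)$ small. Then $Lw\ge\frac1{16}-|Q-Q_y|$, so $w(y)\le CG^{-2}$ by (2.2). Therefore $\inf_Bf\le f(y)-c/8$.

Apply this $\lfloor G\rfloor$ times, starting at $p$ and moving each time to a minimum point of $f$ on $\bar B$. We stay in the original unit ball about $p$. Hence $b\ge c\lfloor G\rfloor/8$, a contradiction for large $C_*$. ∎

## 3. Regularity and blow-up limits

In Sections 3–5 we work in the class $\mathcal M$ of triples $(M,g,f)$ with
$$|\mathrm{Ric}_f|\le A,\qquad|\nabla f|\le A,\qquad \mathrm{Vol}\,B_1(x)\ge A^{-1}\ \text{ for all }x.$$
Integrals now use Riemannian volume. Constants $c,C$ depend only on $n$, $A$ and any exponent displayed. We put $k=n-4$ and $\mathcal V(x,r)=\mathrm{Vol}\,B_r(x)/(\omega_nr^n)$.

A *blow-up limit* is a pointed limit of $(M_i,r_i^{-2}g_i,x_i)$ with $M_i\in\mathcal M$ and $r_i\to0$. We then say that the pairs $(x_i,r_i)$ converge to it.

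We use the following known facts. The last two apply to limits of sequences in $\mathcal M$ and to blow-up limits.

- **(K1)** [WW] For $r\le R\le1$, $\mathcal V(x,r)\ge e^{-CR}\mathcal V(x,R)$. In particular, $c\le\mathcal V(x,r)\le e^{Cr}$, and $\mathcal M$ is precompact.
- **(K2)** [WZ, §4], [ZZ1, Theorem 1.2] If $x_i$ converges to a regular point, there are harmonic charts of uniform size at $x_i$ in which $g_i$ is uniformly elliptic and bounded in $W^{1,q}$, with $q>2n$.
- **(K3)** [ZZ1, Theorem 1.5] The singular set has Hausdorff dimension at most $k$.

**Lemma 3.1.** Take a harmonic chart of radius $r\le1$ with the scale-invariant bounds of (K2), and rescale it to radius 1. On each fixed smaller ball, for every $q<\infty$,
$$\|g\|_{W^{2,q}}\le C,\qquad \|f-f(0)\|_{W^{2,q}}+\|\mathrm{Ric}\|_{L^q}\le Cr.$$

*Proof.* After rescaling, $|E|\le Ar^2$ and $|\nabla f|\le Ar$. Lemma 2.1 gives $\|Q\|_{L^q}\le Cr$. In harmonic coordinates,
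$$g^{ab}\partial_{ab}f=|\nabla f|^2-Q,\qquad g^{ab}\partial_{ab}g_{ij}=-2E_{ij}+2\partial_{ij}f+\partial g*\partial f+\partial g*\partial g.\tag{3.1}$$
The first equation gives the estimate for $f$. The second improves $\partial g\in L^q$, $q>2n$, to $g\in W^{2,q/2}\subset C^1$, and then to $g\in W^{2,q}$ for every $q$. Finally, $\mathrm{Ric}=E-\nabla^2f$. ∎

As in [A], this has the following consequences.

- A limit of points $x_i$ is regular exactly when $r_h(x_i)$, in the rescaled units, stays bounded below.
- On the regular set the convergence is $C^{1,\alpha}$, through embeddings close to the Gromov–Hausdorff approximations.
- The regular set of a blow-up limit is smooth and Ricci-flat.

Since regular points are dense, compactness also gives:
$$\text{every ball of radius }r\le1\text{ contains a point with }r_h\ge cr.\tag{3.2}$$

The next lemma uses a refined Kato inequality, an idea applied to Einstein metrics by Bando–Kasue–Nakajima [BKN].

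**Lemma 3.2.** There is $\gamma=\gamma(n)\in(0,1)$ with the following property. Let smooth metrics $g_i$ on a domain of $\mathbb R^n$ converge in $C^1_{loc}$ to a smooth flat metric. Suppose $\kappa_i>0$, $\|\mathrm{Rm}_i\|_{L^{2n}}=O(\kappa_i)$ and $\|\mathrm{Ric}_i\|_{L^{2n}}=o(\kappa_i)$. Then a subsequence of $\mathrm{Rm}_i/\kappa_i$ converges strongly in $L^{2n}_{loc}$ to a smooth tensor $W$, and $|W|^\gamma$ is subharmonic. If $\kappa_i=1$, then $W=0$.

*Proof.* View $W_i=\mathrm{Rm}_i/\kappa_i$ as a matrix of 2-forms. By the second Bianchi identity, $dW_i$ is bounded in $L^{2n}_{loc}$. By its contraction, $d(*_iW_i)$ is a term bounded in $L^{2n}_{loc}$ plus derivatives of terms tending to zero in $L^{2n}_{loc}$. Also $*_iW_i-*_\infty W_i\to0$ in $L^{2n}_{loc}$. So $dW_i$ and $d(*_\infty W_i)$ are precompact in $W^{-1,2n}_{loc}$. Ellipticity of $d+d^*$ gives strong subconvergence.

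In flat coordinates, $W$ is a closed and coclosed vector-valued 2-form, hence harmonic. Where $W\ne0$, equality in Kato's inequality would force $\nabla W=\xi\otimes W$ with $\xi\wedge W=0$ and $\iota_\xi W=0$, and hence $\xi=0$. By finite-dimensional compactness, $|\nabla W|^2\ge(2-\gamma)|\nabla|W||^2$ for some $\gamma(n)\in(0,1)$. Therefore
$$\Delta|W|^\gamma=\gamma|W|^{\gamma-2}\big(|\nabla W|^2-(2-\gamma)|\nabla|W||^2\big)\ge0$$
on $\{W\ne0\}$. Since $|W|^\gamma$ is continuous and nonnegative, it is subharmonic everywhere. The last assertion holds because $\mathrm{Rm}_i\to0$ as distributions. ∎

A *model cone* is a space $\mathbb R^k\times(\mathbb R^4/\Gamma)$, where $\Gamma\subset O(4)$ is finite, nontrivial and acts freely on $S^3$. By (K1), only groups of bounded order can occur in blow-up limits. We restrict to these, so there are finitely many model cones. The *height* of a point $(y,z)$ is $|z|$.

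**Lemma 3.3.** Let $X$ be a blow-up limit. Suppose a nonempty set $\mathcal Z\subset X$ of Hausdorff dimension at least $k$ consists of singular points $x$ at which $\mathcal V(x,\cdot)$ is constant. Then $X$ is a model cone and $\mathcal Z\subset\{z=0\}$.

*Proof.* After rescaling, $\mathrm{Ric}_f$ and $\nabla f$ tend to zero. By stability [GMS], $X$ with the limit volume measure is $RCD(0,N)$ for all $N>n$, hence $RCD(0,n)$. By the volume cone theorem [DG], $X$ is a metric cone about each point of $\mathcal Z$.

By the splitting theorem [G], $X=\mathbb R^j\times C(Z)$ with $C(Z)$ containing no line. The vertices are then the points of $\mathbb R^j\times\{o\}$, so $j\ge k$. By (K3), $j=k$ and there are no other singular points. Thus $Z$ is a smooth closed connected 3-manifold with $\mathrm{Ric}=2g$, that is, $Z=S^3/\Gamma$. ∎

## 4. Necks

We prove two inequalities on a neck region. The total curvature of the neck is small compared with the size of its boundary. Conversely, the size of its boundary is controlled by its total curvature. Together they bound both quantities.

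### 4.1 Notation

For each $M\in\mathcal M$, choose a maximal family of points $x_\alpha$ such that the balls $B(x_\alpha,r_\alpha/400)$ are disjoint, where $r_\alpha=r_h(x_\alpha)$. The balls $B_\alpha=B(x_\alpha,r_\alpha/100)$ cover $M$, and the balls $4B_\alpha$ have bounded overlap.

Using harmonic charts, choose a partition of unity $\zeta_\alpha$ with
$$\operatorname{supp}\zeta_\alpha\subset3B_\alpha,\qquad \zeta_\alpha\ge c\text{ on }2B_\alpha,\qquad r_\alpha|\nabla\zeta_\alpha|+r_\alpha^2|\nabla^2\zeta_\alpha|\le C.$$
Call $\alpha$ and $\beta$ *neighbours*, written $\alpha\sim\beta$, if $d(x_\alpha,x_\beta)+r_\alpha+r_\beta\le N\min(r_\alpha,r_\beta)$. Here $N=N(n,A)\ge10$ is fixed in the proof of Lemma 4.1. Each index has boundedly many neighbours. Put
$$\kappa_\alpha=r_\alpha^2\|\mathrm{Rm}\|_{2n,B_\alpha},\qquad \kappa_\alpha^*=\sum_{\beta\sim\alpha}\kappa_\beta.$$
Both are bounded, by Lemma 3.1.

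Fix a distance metrizing pointed Gromov–Hausdorff convergence. A pair $(x,r)$ with $r\le\varepsilon$ is *$\varepsilon$-conical* if $(M,r^{-2}g,x)$ is at distance at most $\varepsilon$ from a model cone pointed at height at most 1. If the height can be taken in $[\frac12,1]$, we call $(x,r)$ an *$\varepsilon$-neck pair* and $x$ an *$\varepsilon$-neck point*.

As $\varepsilon\to0$, conical pairs subconverge to pointed model cones. So for small $\varepsilon$, Section 3 gives
$$r_h(x)\le2r\ \text{ for conical pairs},\qquad r_h(x)\ge c_1r\ \text{ for neck pairs}.\tag{4.1}$$
In this section $o(1)$ denotes a quantity tending to zero with $\varepsilon$, uniformly in $\mathcal M$. Call $\alpha$ a *neck index* if $B_\alpha$ contains an $\varepsilon$-neck point. Lemmas 3.1 and 3.2 give
$$\kappa_\alpha^*=o(1)\quad\text{for neck indices}.\tag{4.2}$$

### 4.2 A height function

On a model cone, $\rho=|z|$ satisfies $|\nabla\rho|=1$ and $\rho\Delta\rho=3$. We need an approximation whose error is linear in the curvature.

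**Lemma 4.1.** There is a function $\rho\in W^{2,2n}_{loc}(M)$, independent of $\varepsilon$, with $cr_h\le\rho\le Cr_h$ and $|\nabla\rho|\le C$, such that for small $\varepsilon$ every neck index satisfies
$$\sup_{4B_\alpha}\big||\nabla\rho|-1\big|+\|\rho\Delta\rho-3\|_{2n,4B_\alpha}\le C\kappa_\alpha^*.\tag{4.3}$$

*Proof.* Let $\tilde U_t=\{|y|<t,\ t^{-1}<|z|<t\}\subset\mathbb R^k\times\mathbb R^4$ and $U_t=\tilde U_t/\Gamma$. The set $\tilde U_t$ is simply connected. Fix a small $\delta=\delta(n,A)$.

*Step 1: local functions.* Let $x_\beta$ be a $\delta$-neck point, and rescale so that its model point has height 1. There is an embedding $\Phi_\beta:U_{10}\to M$, close to the Gromov–Hausdorff approximation, whose pullback metric is as close as we wish to the flat metric in $C^1$. Also $4B_\beta\subset\Phi_\beta(U_2)$.

Let $\kappa$ be the $L^{2n}$ norm of $\mathrm{Rm}$ on $\Phi_\beta(U_{10})$. On this set $r_h$ is comparable to 1. So we can fix $N$, independently of $\delta$, such that $\kappa\le C\kappa_\alpha^*$ whenever $4B_\alpha$ meets $4B_\beta$.

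We construct almost parallel coordinates, in the spirit of Uhlenbeck's gauge estimate [U]. Lift the metric to a fixed smooth simply connected domain between $\tilde U_9$ and $\tilde U_{10}$. For a 1-form $\theta$, let $\Pi\theta$ be the mean-zero function such that $\theta-d\Pi\theta$ is coclosed with zero normal component, both in the Euclidean sense. Hodge theory [S] gives
$$\|\Pi\theta\|_{W^{1,2n}}\le C\|\theta\|_{L^{2n}},\qquad\|\theta-d\Pi\theta\|_{W^{1,2n}}\le C\|d\theta\|_{L^{2n}}.$$
Write the connection on columns of components of 1-forms as $\nabla=d+\omega$. Since $\omega$ is uniformly small, the equation $\xi^j=e_j-\Pi(\omega\xi^j)$ can be solved in $W^{1,2n}$ by contraction. Then
$$\nabla\xi^j=\omega\xi^j-d\Pi(\omega\xi^j),\qquad d(\omega\xi^j)=(d\omega+\omega\wedge\omega)\xi^j-\omega\wedge\nabla\xi^j.$$
Absorbing the last term gives $\|\nabla\xi^j\|_{W^{1,2n}}\le C\kappa$.

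Now regard $\xi^j$ as a 1-form and put $u^j=\Pi\xi^j+\mathrm{const}$. The exterior derivative of $\xi^j$ is the skew part of $\nabla\xi^j$, so $\|du^j-\xi^j\|_{W^{1,2n}}\le C\kappa$. Thus, for suitable constants, $u=(u^1,\dots,u^n)$ is $C^1$-close to the identity and $\|\nabla^2u\|_{L^{2n}}\le C\kappa$.

On $\tilde U_9$, replace $u$ by $|\Gamma|^{-1}\sum_{\sigma\in\Gamma}\sigma^{-1}\circ u\circ\sigma$, which is equivariant. By Morrey's inequality, the matrix $\langle du^i,du^j\rangle$ is within $C\kappa$ of its mean $P$. The matrix $P$ commutes with $\Gamma$. Replacing $u$ by $P^{-1/2}u$, we get an equivariant map $u_\beta$ with
$$\|\nabla^2u_\beta\|_{L^{2n}}+\sup|\langle du_\beta^i,du_\beta^j\rangle-\delta^{ij}|\le C\kappa.\tag{4.4}$$
Put $\rho_\beta=|z\circ u_\beta|$. It descends to $\Phi_\beta(U_9)$. By the chain rule, it satisfies (4.3) there with right side $C\kappa$. Since $\Gamma$ fixes no nonzero vector of $\mathbb R^4$,
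$$\rho_\beta=\Big|u_\beta-|\Gamma|^{-1}\sum_{\sigma\in\Gamma}u_\beta\circ\sigma\Big|.\tag{4.5}$$

*Step 2: overlaps.* Suppose $x_\alpha$ and $x_\beta$ are $\delta$-neck points and $4B_\alpha\cap4B_\beta\ne\emptyset$. As $\delta\to0$, both charts converge to standard annular regions in the same model cone, at scales differing by a factor less than $5/4$. So for small $\delta$, the set $V=\Phi_\alpha(U_2)$ lies in $\Phi_\beta(U_9)$, and the inclusion induces an isomorphism of fundamental groups.

Express $u_\alpha$ and $u_\beta$ in the same unit of length and lift them to the universal cover of $V$. By (4.4) and Morrey's inequality, $\langle du_\beta^i,du_\alpha^j\rangle$ is within $C\kappa_\alpha^*$ of a constant orthogonal matrix $O$. Hence
$$\|u_\beta-Ou_\alpha-\mathrm{const}\|_{W^{2,2n}}\le C\kappa_\alpha^*.$$
The sum in (4.5) runs over the deck group, and (4.5) is unchanged by Euclidean motions of the target. Therefore $\|\rho_\beta-\rho_\alpha\|_{W^{2,2n}(V)}\le C\kappa_\alpha^*$.

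*Step 3: patching.* Return to the original units. If $x_\beta$ is not a $\delta$-neck point, put $\rho_\beta\equiv r_\beta$. Define $\rho=\sum\zeta_\beta\rho_\beta$. The global bounds on $\rho$ are immediate.

For $\varepsilon$ small, compactness shows that every neighbour $\beta$ of a neck index $\alpha$ has $x_\beta$ a $\delta$-neck point. Then $\rho=\rho_\alpha+\sum\zeta_\beta(\rho_\beta-\rho_\alpha)$ on $4B_\alpha$, and Steps 1 and 2 give (4.3). ∎

### 4.3 A local curvature inequality

Put $\psi=\rho^{2\gamma-2}$ and
$$J_\alpha=\int|\mathrm{Rm}|^\gamma\big(\psi\Delta\zeta_\alpha+2\langle\nabla\psi,\nabla\zeta_\alpha\rangle\big).$$

**Lemma 4.2.** Every neck index satisfies
$$c\,\kappa_\alpha^\gamma\le r_\alpha^{-k}J_\alpha+o(1)(\kappa_\alpha^*)^\gamma+r_\alpha^{\gamma/2}.$$

*Proof.* Suppose the inequality fails along a sequence with $\varepsilon\to0$, with $o(1)$ replaced by a fixed $\eta>0$. We have $|r_\alpha^{-k}J_\alpha|\le C(\kappa_\alpha^*)^\gamma$. So failure implies $r_\alpha\le C(\kappa_\alpha^*)^2=o(\kappa_\alpha^*)$.

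Rescale by $r_\alpha^{-1}$. By Lemma 3.1, $\|\mathrm{Ric}\|_{L^{2n}(4B_\alpha)}=o(\kappa_\alpha^*)$. By Lemma 3.2, after passing to a subsequence, $\mathrm{Rm}/\kappa_\alpha^*\to W$ strongly in $L^{2n}_{loc}$ on the flat limit ball $4B$, and $|W|^\gamma$ is subharmonic.

We may assume that $\zeta_\alpha\to\zeta$ weak-* in $W^{2,\infty}$. By (4.3), we may also assume that $\rho$ converges in $C^1_{loc}$ to a function with $|\nabla\rho|=1$ and $\rho\Delta\rho=3$. In the limit,
$$\Delta\psi=-4\gamma(1-\gamma)\rho^{2\gamma-4}.$$
Therefore $r_\alpha^{-k}J_\alpha/(\kappa_\alpha^*)^\gamma$ converges to
$$\int|W|^\gamma\Delta(\zeta\psi)-\int|W|^\gamma\zeta\Delta\psi\ \ge\ c'\int_{2B}|W|^\gamma\ \ge\ c\sup_B|W|^\gamma.$$
Both inequalities use subharmonicity, and $c$ depends only on $n$ and $A$. Since $\kappa_\alpha/\kappa_\alpha^*\to\|W\|_{2n,B}\le\sup_B|W|$, this is a contradiction. ∎

### 4.4 The neck estimate

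Call $(w,t)$ a *stopping pair* if it is $\varepsilon$-conical, it is not an $\varepsilon$-neck pair, and there are $r<t$ arbitrarily close to $t$ for which $(w,r)$ is not $\varepsilon$-conical. For small fixed $\varepsilon$:

$(\ast)$ *No sequence of stopping pairs converges to a pointed model cone.*

Indeed, the limit would be within $\varepsilon$ of a model of height less than $\frac12$. By compactness its own height would be less than $\frac34$. But then $(w_i,r_i)$ would be $\varepsilon$-conical for large $i$ whenever $r_i\le t_i$ and $r_i/t_i\to1$.

For $0<s\le1$, let $\mu_s$ be the measure with density
$$s^{-4}\ \text{ on }\{r_h\le s\},\qquad \sum_\alpha\kappa_\alpha r_\alpha^{-4}\mathbf 1_{B_\alpha}\ \text{ on }\{r_h>s\}.$$
It satisfies
$$d\mu_s\le C\max(r_h,s)^{-4}\,dv.\tag{4.6}$$

**Proposition 4.3.** One can fix $\varepsilon=\varepsilon(n,A)$ so that the following holds. Let $\ell_i\to0$ and $s_i/\ell_i\to0$, and let $(p_i,\ell_i)$ converge to a model cone pointed at height at most 1. Then for each large $i$ there are pairs $(w_j,t_j)$ in $M_i$, with $t_j\le\ell_i$, each of which is a stopping pair or has $t_j\le Cs_i$, such that
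$$\sum_jt_j^k\le C\ell_i^k,\qquad \mu_{s_i}\Big(B_{\ell_i}(p_i)\setminus\bigcup_jB_{Ct_j}(w_j)\Big)\le C\ell_i^k.$$

*Proof.* We drop the index $i$. Using (3.2), (4.1) and Lemma 4.1, choose constants $c_0\le1$, $C_0$ and $H$, independent of $\varepsilon$, such that:

- every ball of radius $r\le1$ contains a point with $\rho\ge c_0r$;
- $\rho(x)\le C_0r$ for every conical pair $(x,r)$;
- $\rho\le H\ell/2$ on $B_{2\ell}(p)$.

Put $\tau=c_0/100$, $D=2+H/\tau$ and $s'=s/c_1$.

*Step 1: the neck region.* For large $i$, the pair $(x,2D\ell)$ is $\varepsilon$-conical for all $x\in B_{D\ell}(p)$. Let $t(x)$ be the least $t\ge s'$ such that $(x,r)$ is $\varepsilon$-conical for all $r\in[t,2D\ell]$.

Let $\mathcal W$ be the set of $x\in B_{D\ell}(p)$ such that $t(x)=s'$ or $(x,t(x))$ is a stopping pair. Every other point of $B_{D\ell}(p)$ is an $\varepsilon$-neck point, and has $r_h>s$ by (4.1). By $(\ast)$,
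$$\sup_{w\in\mathcal W}t(w)/\ell\to0\qquad(i\to\infty).\tag{4.7}$$

Define the $\tau$-Lipschitz function
$$a(x)=\max\Big\{\tau\big(d(x,p)-2\ell\big)_+,\ \sup_{w\in\mathcal W}\big(C_0t(w)-\tau d(x,w)\big)\Big\}.$$
Let $\phi$ equal 1 on $[0,\frac12]$, vanish on $[1,\infty)$, and be linear in between. Put
$$\chi_1=\phi(a/\rho),\qquad\chi_2=\phi\big(\rho/(H\ell)\big),\qquad\chi=\chi_1\chi_2.$$
On $\{\chi>0\}$ we have $a<\rho<H\ell$, while $a\ge\rho$ on $\mathcal W$. Hence $\{\chi>0\}\subset B_{D\ell}(p)\setminus\mathcal W$.

Let $\mathcal A$ be the finite set of indices $\alpha$ such that $B_\alpha$ meets $\{\chi>0\}$. These are neck indices. Let $\partial\mathcal A\subset\mathcal A$ consist of those with a neighbour outside $\mathcal A$. Put
$$\Sigma=\sum_{\partial\mathcal A}r_\alpha^k,\qquad T=\{\tfrac12<a/\rho<1\},\qquad I=\int_T\chi_2\,\rho^{-4}.$$

*Step 2: the curvature is small compared with $\Sigma$.* Let $\zeta=\sum_{\mathcal A}\zeta_\alpha$. Its derivatives vanish outside $\bigcup_{\partial\mathcal A}3B_\alpha$. So (4.2) gives $|\sum_{\mathcal A}J_\alpha|\le o(1)\Sigma$.

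For any constant $e$,
$$\operatorname{div}(\rho^{e-3}\nabla\rho)=\rho^{e-4}\big(\rho\Delta\rho+(e-3)|\nabla\rho|^2\big).\tag{4.8}$$
Take $e=\gamma/2$. By (4.2) and (4.3), the integral of (4.8) against $\zeta_\alpha$ is at least $cr_\alpha^{k+\gamma/2}$ for $\alpha\in\mathcal A$. Sum over $\mathcal A$ and integrate by parts. Since $r_\alpha\le C\varepsilon$, we get
$$\sum_{\mathcal A}r_\alpha^{k+\gamma/2}\le C\sum_{\partial\mathcal A}r_\alpha^{k+\gamma/2}\le o(1)\Sigma.$$
Also, by (4.2),
$$\sum_{\mathcal A}r_\alpha^k(\kappa_\alpha^*)^\gamma\le C\sum_{\mathcal A}r_\alpha^k\kappa_\alpha^\gamma+o(1)\Sigma.$$
Now multiply Lemma 4.2 by $r_\alpha^k$, sum over $\mathcal A$, and absorb the $o(1)$ term. This gives
$$\sum_{\mathcal A}r_\alpha^k\kappa_\alpha^*\le\sum_{\mathcal A}r_\alpha^k(\kappa_\alpha^*)^\gamma\le o(1)\Sigma.\tag{4.9}$$

*Step 3: the flux.* Let $X=\rho^{-3}\nabla\rho$. By (4.3), (4.8) with $e=0$, and (4.9),
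$$\int\chi\,|\operatorname{div}X|\le o(1)\Sigma.$$
On $T\cap\{\chi_2>0\}$ we have $|\nabla\rho|=1+o(1)$. So almost everywhere on this set,
$$\langle\nabla\chi_1,\nabla\rho\rangle=\frac2\rho\Big(\frac a\rho|\nabla\rho|^2-\langle\nabla a,\nabla\rho\rangle\Big)\ge\frac1{2\rho}.$$
Off $T$, $\nabla\chi_1=0$ almost everywhere. The field $\chi_1\nabla\chi_2$ is supported in $\bar B_{D\ell}(p)$, where $\rho$ is comparable to $\ell$. Hence
$$\tfrac12I\le\int\chi_2\langle\nabla\chi_1,X\rangle=-\int\chi\operatorname{div}X-\int\chi_1\langle\nabla\chi_2,X\rangle\le o(1)\Sigma+C\ell^k.\tag{4.10}$$

*Step 4: packing.* Suppose $\rho(x)\le a(x)=h\le c\ell$, with $c$ small. On $B(x,4h/c_0)$ we have $h/2\le a\le3h/2$, and this ball contains a point with $\rho\ge4h$. By continuity it contains a point with $a/\rho=\frac34$. Since $a$ and $\rho$ are Lipschitz, a ball of radius comparable to $h$ about that point lies in $T\cap\{\chi_2=1\}$, and $\rho$ is comparable to $h$ on it. This ball contributes at least $ch^k$ to $I$.

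Now take such points $x_j$ for which the balls $B(x_j,c'a(x_j))$ are disjoint. The ball constructed from $x_j$ can contain a given point $y$ only if $a(x_j)$ is comparable to $\rho(y)$ and $d(x_j,y)\le C\rho(y)$. By (K1) these balls have bounded overlap. Thus
$$\sum_ja(x_j)^k\le C(c')\,I.\tag{4.11}$$

For $\alpha\in\partial\mathcal A$, choose a neighbour $\beta\notin\mathcal A$. Then $\chi(x_\beta)=0$. Also $a(x_\beta)\le Cr_\beta$, because $a<\rho$ somewhere in $B_\alpha$. The indices $\beta$ with $r_\beta$ comparable to $\ell$ are boundedly many. For the others, $\chi_2(x_\beta)=1$, so $a(x_\beta)\ge\rho(x_\beta)\ge cr_\beta$ and (4.11) applies. Therefore
$$\Sigma\le C\ell^k+CI.$$
Combine this with (4.10), and fix $\varepsilon$ small enough to absorb $o(1)\Sigma$. We obtain $\Sigma+I\le C\ell^k$. Since $r_h>s$ on $\{\chi>0\}$, (4.9) now gives
$$\mu_s(\{\chi>0\})\le C\ell^k.$$

*Step 5: covering the rest.* Let $x\in B_\ell(p)$ with $\chi(x)=0$. Then $a(x)\ge\rho(x)>0$. So $d(x,w)<C_0t(w)/\tau$ for some $w\in\mathcal W$.

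If $a(w)>2C_0t(w)$, there is $w'\in\mathcal W$ with $t(w')>2t(w)$ and $d(w,w')<C_0t(w')/\tau$. Replace $w$ by $w'$ and repeat. By (4.7) the process stays in $B_{2\ell}(p)$ and stops. It ends at a point $w\in\mathcal W$ with
$$\rho(w)\le C_0t(w)\le a(w)\le2C_0t(w),\qquad x\in B\big(w,2C_0t(w)/\tau\big).$$
Vitali's lemma selects disjoint balls from this family, with centres $w_j$, whose fivefold enlargements cover all such $x$. Put $t_j=t(w_j)$. By (4.11), $\sum t_j^k\le CI\le C\ell^k$. ∎

## 5. Induction on the volume ratio

**Proposition 5.1.** For all $M\in\mathcal M$, $x\in M$ and $s\le1$, we have $\mu_s(B_1(x))\le C$.

*Proof.* Call $\theta>0$ *good* if there is $\eta>0$ such that, for all $M$, $s$ and $x$,
$$r\le\eta\ \text{ and }\ \mathcal V(x,r)\ge\theta\quad\Longrightarrow\quad\mu_s(B_{\eta r}(x))\le\eta^{-1}r^k.$$
Any number larger than a good number is good. By (K1), every $\theta>1$ is vacuously good. By (K1) and a covering argument, it suffices to show that the infimum $\theta_*$ of the good numbers is 0.

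Suppose $\theta_*>0$. Then there are $M_i$, $s_i$, $x_i$ and $R_i\le1/i$ with
$$\mathcal V(x_i,R_i)\ge\theta_*-1/i,\qquad\mu_{s_i}(B_{R_i/i}(x_i))\ge iR_i^k.$$
Let $\nu_i$ be the restriction of $\mu_{s_i}$ to $B_{R_i/i}(x_i)$, and put
$$\Theta_i=\sup_{y,r}r^{-k}\nu_i(B_r(y)).$$
Then $\Theta_i\ge i$, and $\Theta_i<\infty$ by (4.6).

**Claim.** Suppose $r_i/R_i\to0$ and $\nu_i(B_{Kr_i}(y_i))\ge c\,\Theta_ir_i^k$, for fixed $c,K>0$. Then $s_i/r_i\to0$, and $(y_i,r_i)$ subconverges to a model cone pointed at height at most $K$.

The first assertion follows from (4.6), since $\Theta_i\to\infty$. For the second, pass to a blow-up limit $X$ on which $\nu_i/(\Theta_ir_i^k)$ converges to a measure $\nu$. This measure gives positive mass to the closed $K$-ball about the base point, and $\nu(B_r)\le r^k$ for all balls. So its support has Hausdorff dimension at least $k$. By (4.6), the support consists of singular points.

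Since $d(x_i,y_i)/R_i\to0$, (K1) gives $\mathcal V(y,r)\ge\theta_*$ for every ball of $X$. Suppose $\mathcal V(y,r)>\theta_*$ for some $r$. Choose a good $\theta$ between these two numbers, with constant $\eta$. At points converging to $y$, the $\nu_i$-measure of the ball of radius $\eta rr_i$ is eventually at most $\eta^{-1}(rr_i)^k$. Since $\Theta_i\to\infty$, the measure $\nu$ vanishes near $y$.

Thus $\mathcal V(y,\cdot)\equiv\theta_*$ on the support of $\nu$. Lemma 3.3 proves the Claim.

Now choose $p_i$ and $\ell_i\le R_i/i$ with $\nu_i(B_{\ell_i}(p_i))\ge\frac12\Theta_i\ell_i^k$. By the Claim, Proposition 4.3 applies along a subsequence. It gives
$$\tfrac12\Theta_i\ell_i^k\le C\ell_i^k+\sum_j\nu_i(B_{Ct_j}(w_j)),\qquad\sum_jt_j^k\le C\ell_i^k.$$
So for each large $i$, one of these pairs, say $(w^i,t^i)$, satisfies $\nu_i(B_{Ct^i}(w^i))\ge c\,\Theta_i(t^i)^k$.

Apply the Claim to these pairs. It gives $s_i/t^i\to0$, so they are stopping pairs. It also shows that they subconverge to a pointed model cone. This contradicts $(\ast)$. ∎

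## 6. Proofs of Theorems 2 and 3

**Localization.** Assume (1.1) and fix $R$. By Theorem 1 and volume comparison, on every fixed ball about $p$ the gradient $|\nabla f|$ is bounded and unit balls have volume bounded below.

The Cheeger–Colding cutoff construction [WZ, Lemma 1.5], which is local, gives a smooth $\eta:M\to[0,1]$ with
$$\eta=1\text{ on }B_{R+10}(p),\qquad\operatorname{supp}\eta\subset B_{2R+20}(p),\qquad|\nabla\eta|+|L\eta|\le C.$$
We combine Zhang's conformal change with the device, familiar from Hochard's work on Ricci flow, of completing a domain conformally. On the component of $\{\eta>0\}$ containing $p$, put $\sigma=-\log\eta$, $\tilde g=e^{2\sigma}g$ and $\tilde f=f+(n-2)\sigma$. The Hessian terms cancel:
$$\widetilde{\mathrm{Ric}}_{\tilde f}=\mathrm{Ric}_f-(L\sigma)g-(n-2)\,d\sigma\otimes d\sigma-d\sigma\otimes df-df\otimes d\sigma.$$
So $\widetilde{\mathrm{Ric}}_{\tilde f}$ and $d\tilde f$ are bounded with respect to $\tilde g$.

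The metric $\tilde g$ is complete because $\eta$ is Lipschitz. The unit $\tilde g$-ball at $x$ contains $B_g(x,c\eta(x))$, so its $\tilde g$-volume is bounded below. Thus $(\tilde g,\tilde f)$ belongs to $\mathcal M$ with $A=A(n,\Lambda,v,b,R)$, and it agrees with $(g,f)$ on $B_{R+10}(p)$.

**Proof of Theorem 2.** Proposition 5.1 and a covering by unit balls give (a). Letting $s\to0$ in that proposition gives
$$\sum_{x_\alpha\in B_{R+2}(p)}\kappa_\alpha r_\alpha^k\le C.\tag{6.1}$$
By Hölder's inequality and $\kappa_\alpha\le C$,
$$\int_{B_\alpha}\big(|\mathrm{Rm}|^2+r_h^{-2}|\mathrm{Rm}|\big)\le C(\kappa_\alpha^2+\kappa_\alpha)r_\alpha^k\le C\kappa_\alpha r_\alpha^k.$$
Summing proves (b).

If $\mathrm{Ric}_f=\lambda g$, then (2.1) gives $Q=2\lambda f+\mathrm{const}$. By Lemma 2.1, $Q$ is then bounded on $B_{R+10}(p)$. Schauder estimates applied to (3.1) bound all derivatives of $g$ and $f$ in the rescaled harmonic charts.

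The standard soliton identity $L\,\mathrm{Rm}=2\lambda\,\mathrm{Rm}+\mathrm{Rm}*\mathrm{Rm}$ can now be read as a linear elliptic system with controlled coefficients. Interior estimates give
$$\sup_{B_\alpha}|\nabla^2\mathrm{Rm}|\le Cr_\alpha^{-2}\|\mathrm{Rm}\|_{2n,2B_\alpha}\le Cr_\alpha^{-4}\sum_{B_\beta\cap2B_\alpha\ne\emptyset}\kappa_\beta.$$
Integrating and using (6.1) proves (c). ∎

**Proof of Theorem 3.** Theorem 1, volume comparison and the Arzelà–Ascoli theorem give the convergent subsequence. By localization and Section 3, the regular set is open and has the stated regularity and convergence. The bound on $\mathrm{Ric}_f$ passes to weak $W^{2,q}$ limits.

Take a maximal $s$-separated subset of $\mathcal S\cap B_R(p)$. At approximating points $r_h\to0$. So for large $i$ we have $r_h\le s$ on the disjoint balls of radius $s/3$ about these points. By Theorem 2(a) there are at most $Cs^{4-n}$ such balls. This proves (a).

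Theorem 2(a) also gives $\int_{B_R(p_i)}r_h^{-2}\le C(R)$. Let $x\ne y$ be regular points, with $x_i\to x$ and $y_i\to y$, and let $\eta>0$ be small. The segment inequality gives minimizing geodesics from $B_\eta(x_i)$ to $B_\eta(y_i)$ along which $\int r_h^{-2}$ is bounded independently of $i$. Since $r_h$ is Lipschitz, it is bounded below along these geodesics. They therefore subconverge to a geodesic in the regular set.

Hence $x$ and $y$ are joined in the regular set by a path of length at most $d(x,y)+4\eta$. This completes (b).

Under the first hypothesis of (c), the limit satisfies $\mathrm{Ric}_f=\lambda g$ almost everywhere on the regular set. Passing to the limit in the weak form of (2.1) gives $Q=2\lambda f+\mathrm{const}$. Bootstrapping (3.1) shows that $g$ and $f$ are smooth. For exact solitons, the uniform derivative bounds from the proof of Theorem 2(c) give smooth convergence. ∎
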